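\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}

\title[Holes and coprime inhomogeneous approximation]
{Holes in the visible points and inhomogeneous approximation by coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-integral $\gamma$ we construct an irrational $\theta$ such that
$q|q\theta-r-\gamma|\gg\log q/(\log\log q)^2$ for all coprime $q,r$ with $q$
large. This is the square of the previous lower bound, and we show that it is
the exact order in the sense of Hausdorff dimension. For almost all $\theta$
and every $\gamma$, we also lower the exponent of $\log q$ in the upper bound
of Chalk and Erd\H os from $2$ to $1$.
\end{abstract}

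\maketitle

\section{Introduction}
In \cite{CE}, Chalk and Erd\H os proved that, for every irrational $\theta$ and
every real $\gamma$, there are infinitely many pairs of coprime integers $q>0$
and $r$ with
\begin{equation}\label{CE}
q\,|q\theta-r-\gamma|\ll\left(\frac{\log q}{\log\log q}\right)^2.
\end{equation}
Without coprimality a constant suffices on the right, as Chebyshev and
Minkowski showed. The difficulty is that the set $V$ of visible points of
$\Z^2$ has arbitrarily large holes \cite{E}, and the good approximations to
$\gamma$ might all fall into them. Laurent and Nogueira \cite{LN} asked whether
a constant is nevertheless enough (see also \cite{H}), and Jitomirskaya and Liu
\cite{JL} showed that no absolute constant is. Moshchevitin \cite{M1} then found
pairs $\theta,\gamma$ for which the left side of \eqref{CE} is
$\gg\sqrt{\log q}/\log\log q$ for all large $q$. He points out in
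\cite[Sect.~4]{M2} that the true order of magnitude is unknown. As far as we
are aware, neither bound has been improved.

We identify the critical order as
\[\Phi(q):=\frac{\log q}{(\log\log q)^2}.\]
For every $\gamma\notin\Z$ there are $\theta$ for which the left side of
\eqref{CE} is $\gg\Phi(q)$ for all large $q$. For suitable $\theta$, the same
holds on a set of $\gamma$ of Hausdorff dimension $1$. In the other direction,
for \emph{every} irrational $\theta$, the right side of \eqref{CE} can be
replaced by $60\,\Phi(q)$ unless $\gamma$ lies in a set of dimension at most
$7/8$. Measured by dimension, therefore, the order is exactly $\Phi$.
(Lebesgue measure does not detect this threshold, since the left side of
\eqref{CE} has lower limit $0$ for almost all $\gamma$ \cite{JL}.)

We also prove an upper bound with no exceptional $\gamma$. It replaces the
right side of \eqref{CE} by $\log q\,\log\log\log q/\log\log q$ for almost all
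$\theta$, for $\theta=e$, and for all the numbers $\theta$ used in our lower
bounds. One part of the problem remains open: we do not prove the bound
$O(\Phi(q))$ for every pair $\theta,\gamma$. In particular, when $\theta$ has
bounded partial quotients and $\gamma$ lies in the exceptional set, we do not
improve on \eqref{CE}.

Our starting point is the work of Pleasants and Huck \cite{PH} on the entropy of
$V$, which rests on two complementary facts. Any finite set of sites can be
emptied by giving each site a prime of its own
\cite[Proposition~1 and Theorem~2]{PH}, and the patches that need many such
primes are very rare \cite[Lemma~2]{PH}. We apply the first fact to a region
bounded by hyperbolas, which has far fewer sites than the square around it, and
we prove a version of the second along a line. The plan of steering a continued
fraction through a sequence of holes is that of \cite{JL} and \cite{M1}.
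Looking for a visible point near the target in a basis of convergents goes back
to \cite{CE}, and our last upper bound uses the thin rectangles of Adhikari and
Balasubramanian \cite{AB}.

Section~\ref{defns} fixes the notation, and Section~\ref{holes} relates holes to
approximation. The lower bounds are proved in Section~\ref{lower} and the upper
bounds in Section~\ref{upper}, while Section~\ref{examples} gives examples. The
standard results we use are listed in an appendix and numbered (A1), (A2), and
so on.

\section{Definitions and coordinates}\label{defns}
Throughout, $\theta$ is irrational, $p$ denotes a prime and $\|x\|$ is the
distance from $x$ to the nearest integer. Implied constants are absolute unless
a subscript says otherwise. The set of \emph{visible points} is
\[V:=\{(q,r)\in\Z^2:\gcd(q,r)=1\}.\]
For $\bs z=(q,r)\in\Z^2$ we write $E=E(\bs z):=q\theta-r-\gamma$, and we define
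the \emph{coprime approximation constant}
\[\lambda(\theta,\gamma):=
\liminf_{\substack{(q,r)\in V\\ q\to\infty}}\frac{q\,|E|}{\Phi(q)}.\]
Note that $\Phi$ is increasing for large $q$.

Let $a_k$ be the partial quotients of $\theta$ and $r_k/q_k$ its convergents,
and put
\[\eta_k:=q_k\theta-r_k,\qquad n_k:=\lfloor\gamma q_k\rfloor,\qquad
D_k(\bs z):=qr_k-rq_k.\]
By \eqref{cf}, the map $\bs z\mapsto(D_k,D_{k-1})$ is an automorphism of $\Z^2$,
so it preserves $V$. In these coordinates the target is the point
$(\gamma q_k,\gamma q_{k-1})$, and the displacement of $\bs z$ from it is given
by
\begin{equation}\label{xk}
x_k:=D_k(\bs z)-\gamma q_k=q_kE-q\eta_k .
\end{equation}
Solving for $q$ and $E$, with $\epsilon_k:=q_kr_{k-1}-q_{k-1}r_k=\pm1$, we get
\begin{equation}\label{inverse}
q=\epsilon_k(q_kx_{k-1}-q_{k-1}x_k),\qquad
E=\epsilon_k(\eta_kx_{k-1}-\eta_{k-1}x_k).
\end{equation}

\section{Hyperbolic holes}\label{holes}
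Write $\langle i\rangle:=\max\{1,|i|\}$ and define the \emph{cross}
\[H(F):=\{(i,j)\in\Z^2:\langle i\rangle\langle j\rangle\le F\}.\]
We shall see that a hole of this shape excludes approximations with $q|E|$ up to
a constant times $F$. A square containing $H(F)$ has more than $F^2$ sites,
whereas, for $F\ge3$,
\begin{equation}\label{crosssize}
F\le|H(F)|\le\sum_{|j|\le F}\frac{3F}{\langle j\rangle}\le15F\log F.
\end{equation}
Each site will cost one prime of size $F^{O(1)}$, so the modulus needed has
logarithm of order $F(\log F)^2$. This is the origin of the function $\Phi$.

\begin{lemma}\label{primes}
Let $0<c\le1$, let $\tau$ be large in terms of $c$, and put
$F=c\tau/(\log\tau)^2$. Given a nonzero integer $N$ with $\log|N|\le\tau^2$, we
can assign distinct primes $p(i,j)$, none dividing $N$, to the points
$(i,j)\in H(F)$ so that their product $M$ satisfies
\[F^2\le2^F\le M\le e^{45c\tau}.\]
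\end{lemma}

\begin{proof}
By \eqref{omega}, $N$ has at most $2\tau^2$ prime factors. So, by
\eqref{primefacts}, more than $|H(F)|$ of the primes up to $\tau^3$ are
available. With any choice of these, \eqref{crosssize} gives $M\ge2^F$ and
$\log M\le45F\log F\log\tau\le45c\tau$.
\end{proof}

The next lemma shows that, when the partial quotients are large, a single hole
accounts for a whole range of $q$.

\begin{lemma}\label{transfer}
Let $k\ge1$ and $F\ge10$. Suppose that $a_k,a_{k+1}\ge F^2$, that
$\|\gamma q_{k-1}\|,\|\gamma q_k\|\ge1/5$, and that
\begin{equation}\label{hole}
(n_k+i,\,n_{k-1}+j)\notin V\qquad\text{for all }(i,j)\in H(F).
\end{equation}
Then $|qE|>F/100$ for every $(q,r)\in V$ with
\begin{equation}\label{range}
\sqrt{q_{k-1}q_k}\le|q|\le\sqrt{q_kq_{k+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\bs z=(q,r)$ satisfies \eqref{range} and $|qE|\le F/100$. By
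\eqref{cf},
\[|q\eta_k|\le\sqrt{\frac{q_k}{q_{k+1}}}\le\frac1{10},\qquad
q_{k-1}|E|\le\frac F{100}\sqrt{\frac{q_{k-1}}{q_k}}\le\frac1{10}.\]
Since $D_k$ and $D_{k-1}$ are integers, $|x_k|$ and $|x_{k-1}|$ are at least
$1/5$. Hence the term $q\eta_k$ in \eqref{xk} is at most half of $x_k$ in
absolute value, and the term $q_{k-1}E$ is at most half of $x_{k-1}$. It follows
that
\[|x_k|\le2q_k|E|,\qquad|x_{k-1}|\le2|q\eta_{k-1}|\le2|q|/q_k,\]
and so $|x_kx_{k-1}|\le F/25$.

Put $i=D_k-n_k$ and $j=D_{k-1}-n_{k-1}$. The number $i-x_k$ is the fractional
part of $\gamma q_k$, which lies in $[1/5,4/5]$, so $\langle i\rangle\le5|x_k|$.
Similarly $\langle j\rangle\le5|x_{k-1}|$. Thus $(i,j)\in H(F)$, and
\eqref{hole} shows that $\bs z\notin V$.
\end{proof}

\section{Lower bounds}\label{lower}
Each integer $n_k$ is a coordinate of two successive holes, so it has to satisfy
two systems of congruences. When $\gamma$ is prescribed, our only means of
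arranging this is the choice of $a_k$. To treat all $\gamma$ alike, we replace
$\gamma$ at each stage by a rational approximation that is fixed in advance.

\begin{theorem}\label{everyshift}
For every $\gamma\in\R\setminus\Z$ there are uncountably many irrational
$\theta$ with $\lambda(\theta,\gamma)\ge10^{-6}$. They can be chosen so that
$a_{k+1}\ge\log q_k$ for all large $k$.
\end{theorem}

\begin{proof}
Since $\gamma\notin\Z$, there is a positive integer $a_1$ with
$\|\gamma a_1\|\ge1/4$. We shall construct $\theta=[0;a_1,a_2,\dots]$, so that
$q_0=1$ and $q_1=a_1$. Let $\tau$ be large in terms of $\gamma$ and $a_1$, and
put
\[c=10^{-3},\qquad\tau_k=4^k\tau,\qquad F_k=c\tau_k/(\log\tau_k)^2.\]
By \eqref{dirichlet}, we can fix integers $u_k,v_k$ with
\begin{equation}\label{uv}
1\le v_k\le e^{\tau_k},\qquad|v_k\gamma-u_k|\le e^{-\tau_k}.
\end{equation}
Then $u_k\ne0$ and $\log|u_k|\le2\tau_k$. Let $H_2=\emptyset$, and let
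$H_k=H(F_k)$ for $k\ge3$.

At stage $k$ we choose $a_k$, together with distinct primes $p_{k+1}(i,j)$ for
$(i,j)\in H_{k+1}$ whose product we call $M_{k+1}$. We maintain the following
conditions:
\begin{itemize}
\item[(i)] $\|\gamma q_k\|\ge1/5$ and $\log q_k\le2\tau_k$;
\item[(ii)] $\log M_{k+1}\le45c\tau_{k+1}$, and $M_{k+1}$ is coprime to
$q_ku_{k+1}v_{k+1}$.
\end{itemize}
They hold for $k=1$, where $M_2=1$. Let $k\ge2$, assume them for $k-1$, and
write $u=u_k$ and $v=v_k$.

By (i) and \eqref{uv}, $q_{k-1}|\gamma-u/v|\le e^{-\tau_k/2}<1/5$, so
$uq_{k-1}/v$ is not an integer. As $a$ runs over $\Z$, the numbers
$u(aq_{k-1}+q_{k-2})/v$ therefore run over a coset of a nontrivial finite
subgroup of $\R/\Z$. Such a coset meets $[1/4,3/4]$, so there are integers
$a_*$ and $t$ with
\[u(a_*q_{k-1}+q_{k-2})\equiv t\pmod v,\qquad v/4\le t\le3v/4.\]
The integer
\[N=M_k\,q_{k-1}\,uv\,u_{k+1}v_{k+1}\prod_{|j|\le F_{k+1}}(t-vj)\]
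is nonzero, and $\log|N|\ll\tau_{k+1}F_{k+1}$, so $\log|N|\le\tau_{k+1}^2$. We
choose the primes $p_{k+1}(i,j)$ by Lemma~\ref{primes}, with this $N$. Then
$M=M_kM_{k+1}$ is squarefree and coprime to $uvq_{k-1}$, and
\[\log M\le45c(\tau_k+\tau_{k+1})\le\tau_k/4.\]

For $a=a_*+vb$ with $b\in\Z$, the number
\[n(b):=\frac{u(aq_{k-1}+q_{k-2})-t}{v}=n(0)+uq_{k-1}b\]
is an integer, and it runs over all residues modulo $M$ as $b$ does. By the
Chinese Remainder Theorem, there are two values of $a$ with $vM\le a<3vM$ for
which $n=n(b)$ satisfies
\begin{equation}\label{congr}
\begin{aligned}
n&\equiv-i\pmod{p_k(i,j)}&&\text{for }(i,j)\in H_k,\\
n&\equiv-j\pmod{p_{k+1}(i,j)}&&\text{for }(i,j)\in H_{k+1}.
\end{aligned}
\end{equation}
Let $a_k$ be either of them. Then $q_k\le3vMq_{k-1}$, which gives
$\log q_k\le2\tau_k$. Also $uq_k=vn+t$, so
\[\Bigl|\gamma q_k-n-\frac tv\Bigr|\le\frac{q_k}{ve^{\tau_k}}
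\le3Mq_{k-1}e^{-\tau_k}\le3e^{-\tau_k/4}\le\frac1{20}.\]
Hence $n_k=n$ and $\|\gamma q_k\|\ge1/5$, proving (i). Modulo $p_{k+1}(i,j)$ we
have $uq_k\equiv t-vj\not\equiv0$. So $M_{k+1}$ is coprime to $q_k$, and (ii)
holds. This completes the induction, and the two choices at each stage give
uncountably many $\theta$.

Now let $k\ge3$. By \eqref{congr} at stages $k$ and $k-1$, the prime $p_k(i,j)$
divides both $n_k+i$ and $n_{k-1}+j$, so \eqref{hole} holds with $F=F_k$. Also
$a_k\ge M_{k+1}\ge F_k^2$, and likewise $a_{k+1}\ge F_k^2$. In the range
\eqref{range} we have $\log|q|\le2\tau_{k+1}=8\tau_k$, so
$\Phi(|q|)\le8F_k/c$. Lemma~\ref{transfer} now gives
\[|qE|>\frac{c}{800}\,\Phi(|q|)\]
for every visible point in that range, and these ranges cover all large $|q|$.
Finally, $a_{k+1}\ge2^{F_{k+2}}\ge2\tau_k\ge\log q_k$.
\end{proof}

If instead $\theta$ is fixed and $\gamma$ is free, the congruences can be imposed
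on $n_k$ directly, and they use up only a small part of the available freedom.

\begin{theorem}\label{fulldim}
Suppose that
\begin{equation}\label{geometric}
1<\liminf_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}\le
\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}<\infty.
\end{equation}
Then the set of $\gamma$ with $\lambda(\theta,\gamma)>0$ has Hausdorff dimension
$1$.
\end{theorem}

\begin{proof}
Put $\tau_k=\log q_k$, and choose $\beta\ge\alpha>1$ with
$\alpha\tau_k\le\tau_{k+1}\le\beta\tau_k$ for large $k$. Let $c>0$ be small in
terms of $\alpha$ and $\beta$, let $k_0$ be large, and put
$F_k=c\tau_k/(\log\tau_k)^2$. Using Lemma~\ref{primes} for $k=k_0,k_0+1,\dots$
in turn, assign primes $p_k(i,j)$ to the points of $H_k=H(F_k)$ so that their
product $M_k$ is coprime to the preceding one. The congruences \eqref{congr}
then define one residue class modulo $N_k:=M_kM_{k+1}$, and
\begin{equation}\label{Nk}
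\log N_k\le45c(1+\beta)\tau_k,\qquad
\log(q_k/q_{k-1})\ge(1-1/\alpha)\tau_k.
\end{equation}

For $n$ in this class, call $[(n+\frac14)/q_k,(n+\frac34)/q_k]$ an
\emph{interval of level $k$}. These intervals recur with period $N_k/q_k$ and
are separated by gaps of at least $\delta_k:=N_k/(2q_k)$. By \eqref{Nk}, the
$\delta_k$ decrease, and each interval of level $k-1$ contains at least
\[m_k:=\Bigl\lceil\frac{q_k}{4q_{k-1}N_k}\Bigr\rceil\ge2\]
intervals of level $k$. Starting from one interval of level $k_0$, we obtain a
Cantor set $\mathcal K$. We have $m_k\delta_k\ge1/(8q_{k-1})$ and, since the
$\tau_k$ grow geometrically,
\[\log(m_{k_0+1}\cdots m_{k-1})\ge\tau_{k-1}-\tau_{k_0}-\sum_{l=k_0+1}^{k-1}\log(4N_l)
\ge\bigl(1-O_{\alpha,\beta}(c)-o(1)\bigr)\tau_{k-1}.\]
So \eqref{cantor} gives $\dim\mathcal K\ge1-O_{\alpha,\beta}(c)$.

If $\gamma\in\mathcal K$, then $\|\gamma q_k\|\ge1/4$ and $n_k$ satisfies
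\eqref{congr} for all $k\ge k_0$. By \eqref{Nk}, $a_k$ and $a_{k+1}$ exceed
$F_k^2$ for large $k$, so Lemma~\ref{transfer} applies with $F=F_k$. In the range
\eqref{range} we have $\Phi(|q|)\le\beta F_k/c$, and hence
$\lambda(\theta,\gamma)\ge c/(100\beta)$. Letting $c$ tend to $0$ proves the
theorem.
\end{proof}

\section{Upper bounds}\label{upper}
We now show that holes much larger than those just used are rare along the line
on which the target moves. Nothing is assumed about the irrational number
$\theta$. For large $k$, put
\[Q=q_k,\qquad L=\log Q,\qquad f=20\,\Phi(Q)=20L/(\log L)^2,\]
and give the point $(q,r)$ the coordinates $X=q/Q$ and $Y=Q(q\theta-r)$. By
\eqref{inverse} with $\gamma=0$ and \eqref{cf}, the pair $(X,Y)$ is obtained from
$(D_k,D_{k-1})$ by a matrix of determinant $\pm1$ whose entries are at most $1$
in absolute value. The inverse matrix has the same properties.

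Let $\mathcal C$ be the set of points of $\Z^2$ in the disjoint rectangles
\[2^s<X\le2^{s+1},\qquad|Y|\le2^{-s-1}f,\]
where $s$ runs over the integers with $f^{1/2}\le2^s\le\frac12f^{3/5}$. Each
rectangle has area $f$, and their number $J$ satisfies
$\frac18\log f\le J\le\log f$ for large $k$. We call $\bs z\in\Z^2$
\emph{blocked} if $\bs z+\mathcal C$ contains no visible point.

\begin{lemma}\label{blocked}
For fixed $\theta$ and $G\ge1$, the number of blocked points $(q,r)$ with
\begin{equation}\label{strip}
|q|\le2Q,\qquad|q\theta-r|\le G
\end{equation}
is at most $Q^{7/8+o(1)}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $S=L^{3/5}$, so that $S<f^{2/3}$ for large $k$. On $\mathcal C$ we have
$|D_k|,|D_{k-1}|\le2f^{3/5}$, so each of these coordinates is confined to at
most $S$ consecutive integers. Applying \eqref{count} in these coordinates, we
find that any coset of $m\Z^2$ contains
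\[J\bigl(f/m^2+O(f^{3/5}/m+1)\bigr)\]
points of $\mathcal C$. In particular $|\mathcal C|=(1+o(1))Jf$. By
\eqref{primefacts}, for any $\bs z$, at most $(0.46+o(1))Jf$ points of
$\bs z+\mathcal C$ are divisible by a prime $p\le f^{2/3}$. A prime $p>f^{2/3}$
divides at most one point of $\bs z+\mathcal C$, since $p>S$.

We split the region \eqref{strip} into lattice lines. Choose $l$ with
$q_l\le\sqrt Q<q_{l+1}$, and put
\[\bs w=(q_l,r_l),\qquad\Delta=\min\{Q/q_l,\,q_{l+1}\}\ge\sqrt Q.\]
On \eqref{strip}, the integer $y=D_l(\bs z)=q_l(q\theta-r)-q\eta_l$ satisfies
\[|y|\le Gq_l+2Q/q_{l+1}\ll_GQ/\Delta.\]
The lattice points with a given $y$ have the form $\bs z_0+t\bs w$ with
$t\in\Z$. A unit step in $t$ changes $q$ by $q_l$ and changes $q\theta-r$ by
$\eta_l$, so \eqref{strip} and \eqref{cf} confine $t$ to an interval of length
$O_G(\Delta)$. It is therefore enough to show that each line contains at most
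$\Delta Q^{-1/8+o(1)}$ blocked points satisfying \eqref{strip}.

Fix $y$. Call a pair $(\bs c,p)$ a \emph{candidate} if $\bs c\in\mathcal C$,
$p>f^{2/3}$, and $y+D_l(\bs c)$ is a nonzero multiple of $p$. Let $m_p$ be the
number of candidates with prime $p$. For large $k$ we have
$|y+D_l(\bs c)|\le Q^2$, so by \eqref{omega} each $\bs c$ belongs to at most
$3L$ candidates. Moreover, $D_l$ is a linear form in $D_k$ and $D_{k-1}$ with
coprime integer coefficients. Modulo a prime $p>S$, one of these coefficients is
nonzero, so fixing the other coordinate leaves at most one
$\bs c\in\mathcal C$ with $p\mid y+D_l(\bs c)$. Hence
\begin{equation}\label{mp}
m_p\le S,\qquad\sum_pm_p\le3L|\mathcal C|\le L^2.
\end{equation}
In the same way, at most $S$ points of $\mathcal C$ have $y+D_l(\bs c)=0$.

Let $\bs z=\bs z_0+t\bs w$ be blocked. If $p$ divides $\bs z+\bs c$, then it
divides $D_l(\bs z+\bs c)=y+D_l(\bs c)$. By the first paragraph, there are
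therefore at least $(0.54-o(1))Jf-S\ge Jf/2$ candidates $(\bs c,p)$, with
distinct primes, such that $p$ divides $\bs z+\bs c$. The product of these
primes is at least
\[f^{Jf/3}\ge\exp\bigl(f(\log f)^2/24\bigr)=Q^{5/6+o(1)}>\sqrt Q.\]
Take a minimal set of these candidates whose primes have product $P\ge\sqrt Q$.
Since $\bs w\in V$, this set determines $t$ modulo $P$, and so it accounts for
$O_G(\Delta/\sqrt Q)$ values of $t$.

It remains to count the minimal sets. Each consists of one candidate, together
with a set of candidates whose primes are distinct and have product less than
$\sqrt Q$. Weighting a set of the latter kind with product $P'$ by
$(\sqrt Q/P')^{3/4}\ge1$, we see that the number of minimal sets is at most
\[L^2Q^{3/8}\prod_p\bigl(1+m_pp^{-3/4}\bigr).\]
Splitting at $p=L^2/S$ and using \eqref{mp} gives
\[\sum_pm_pp^{-3/4}\le4S(L^2/S)^{1/4}+L^2(L^2/S)^{-3/4}=5L^{19/20},\]
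so the product is $Q^{o(1)}$. The line thus contains at most
$\Delta Q^{-1/2+3/8+o(1)}$ blocked points satisfying \eqref{strip}, as required.
\end{proof}

\begin{theorem}\label{dimension}
For every irrational $\theta$ there is a set of Hausdorff dimension at most
$7/8$ such that, for every $\gamma$ outside it and all large $k$, some
$(q,r)\in V$ satisfies
\[q_k\le q\le q_k\log q_k,\qquad q\,|q\theta-r-\gamma|\le60\,\Phi(q).\]
In particular, $\lambda(\theta,\gamma)\le60$ outside this set.
\end{theorem}

\begin{proof}
It suffices to consider $|\gamma|\le G-1$ for a fixed $G$. Let $\bs z_k(\gamma)$
be the point with $(D_k,D_{k-1})=(n_k,n_{k-1})$. It has $|x_k|,|x_{k-1}|\le1$,
so \eqref{inverse} gives $|q|\le2Q$ and $|E|\le2/Q$. For large $k$ it therefore
satisfies \eqref{strip}. Each value of $\bs z_k(\gamma)$ confines $\gamma$ to an
interval of length $1/Q$. By Lemma~\ref{blocked}, the $\gamma$ for which
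$\bs z_k(\gamma)$ is blocked are covered by $q_k^{7/8+o(1)}$ intervals of length
$1/q_k$. As $q_k$ grows at least exponentially, $\sum_kq_k^{7/8+o(1)-\sigma}$
converges for each $\sigma>7/8$. Hence the $\gamma$ for which this happens
infinitely often form a set of dimension at most $7/8$.

For any other $\gamma$ and all large $k$, there is a visible point
$(q,r)=\bs z_k(\gamma)+\bs c$ with $\bs c\in\mathcal C$. If $\bs c$ has
coordinates $X,Y$, then $Q\le q\le2XQ\le Q\log Q$ and $|E|\le(|Y|+2)/Q$. Thus
\[q|E|\le2X(|Y|+2)\le2f+4f^{3/5}\le3f\le60\,\Phi(q).\qedhere\]
\end{proof}

Theorems~\ref{fulldim} and \ref{dimension} together locate the threshold.

\begin{corollary}\label{threshold}
For a positive function $\psi$, let $\mathcal B_\psi(\theta)$ be the set of
$\gamma$ such that $q|q\theta-r-\gamma|\gg_{\theta,\gamma}\psi(q)$ for all
$(q,r)\in V$ with $q$ large. If $\psi(q)=O(\Phi(q))$, then
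$\mathcal B_\psi(\theta)$ has dimension $1$ for some $\theta$. If
$\psi(q)/\Phi(q)\to\infty$, then it has dimension at most $7/8$ for every
irrational $\theta$.\qed
\end{corollary}

To obtain a bound for all $\gamma$, we use the fact that a large partial
quotient makes a long, thin rectangle of approximations available. Such a
rectangle can have a much smaller area than the square used for \eqref{CE} and
still be certain to meet $V$. The next lemma is essentially that of \cite{AB}.

\begin{lemma}\label{thin}
For large $N$, put
\[A=\lceil10\log\log\log N\rceil,\qquad B=\lceil7\log N/\log\log N\rceil.\]
Given $A$ consecutive integers $y$ in $[-N,N]$ and any $B$ consecutive integers
$x$, some pair $(y,x)$ is visible.
\end{lemma}

\begin{proof}
Summing over the nonzero values of $y$ and using \eqref{primefacts}, we have
\[\sum_{y\ne0}\ \sum_{\substack{p\mid y\\p\le\log N}}\frac1p
\le\sum_{p\le\log N}\frac1p\Bigl(\frac Ap+1\Bigr)\le0.57A.\]
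There are at least $A-1$ such values, so one of them has inner sum at most $0.6$.
By \eqref{omega}, this $y$ has fewer than $B/3$ prime factors, and those
exceeding $\log N$ contribute $o(1)$ to $\sum_{p\mid y}1/p$. The number of $x$
not coprime to $y$ is therefore at most
\[\sum_{p\mid y}\Bigl(\frac Bp+1\Bigr)<\frac{2B}3+\frac B3=B.\qedhere\]
\end{proof}

\begin{theorem}\label{pointwise}
For every irrational $\theta$, every real $\gamma$ and all large $k$, there is a
point $(q,r)\in V$ with $q\ge q_k$ and
\[q\,|q\theta-r-\gamma|\ll\frac{\log q_k\,\log\log\log q_k}{\log\log q_k}
+\frac1{a_{k+1}}\left(\frac{\log q_k}{\log\log q_k}\right)^2.\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{thin} with $N=q_k^2$. Let $D_k$ run over $n_k+1,\dots,n_k+A$,
and let $D_{k-1}$ run over the $B$ consecutive integers for which
$A+1\le\epsilon_kx_{k-1}<A+B+1$. We obtain a visible point with $|x_k|\le A$.
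By \eqref{inverse} and \eqref{cf}, it satisfies
\[q_k\le q\ll Bq_k,\qquad|E|\ll\frac B{q_{k+1}}+\frac A{q_k}.\]
Hence $q|E|\ll AB+B^2/a_{k+1}$.
\end{proof}

Both functions of $q_k$ in this bound are eventually increasing, and $q\ge q_k$.
This gives the following.

\begin{corollary}\label{allshifts}
If
\begin{equation}\label{largequot}
a_{k+1}\ge\frac{\log q_k}{\log\log q_k\,\log\log\log q_k}
\qquad\text{for infinitely many }k,
\end{equation}
then for every $\gamma$ there are infinitely many $(q,r)\in V$ with $q>0$ and
\begin{equation}\label{newbound}
q\,|q\theta-r-\gamma|\ll\frac{\log q\,\log\log\log q}{\log\log q}.
\end{equation}
If the partial quotients of $\theta$ are merely unbounded, then for every
$\gamma$ the implied constant in \eqref{CE} can be taken arbitrarily small.\qed
\end{corollary}

\section{Examples}\label{examples}
Condition \eqref{largequot} holds for almost all $\theta$. Indeed, by
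Khinchin's theorem \cite[Thm.~32]{K}, almost every $\theta$ has infinitely many
rational approximations with $|\theta-r/q|<1/(2q^2\log q)$. For large $q$ these
are convergents, and \eqref{cf} then gives $a_{k+1}>\log q_k-1$. The same
argument applies to every $\theta$ with irrationality exponent greater than $2$.

For $e=[2;1,2,1,1,4,1,1,6,\dots]$ we have $a_{3m-1}=2m$ and
$\log q_{3m-2}\ll m\log m$, so \eqref{largequot} holds here too. Thus
\eqref{newbound} is true for $\theta=e$ and every $\gamma$.

The numbers in Theorems~\ref{everyshift} and \ref{fulldim} all satisfy
\eqref{largequot}. For each of them, the best exponent of $\log q$ that is valid
for all $\gamma$ is therefore exactly $1$. An explicit instance of
\eqref{geometric} is the number $[0;2,2,5,27,\dots]$ defined by $a_1=2$ and
$a_{k+1}=q_k$.

\medskip
\noindent{\bf Note on the remaining gap.}\quad
We expect $\lambda(\theta,\gamma)$ to be finite for every pair, but have not
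proved this. Under \eqref{largequot}, our bound for all $\gamma$ exceeds $\Phi$
by a factor $\log\log q\,\log\log\log q$. When the partial quotients are
bounded, the good approximations at each scale fill a nearly square region, and
the problem meets that of the size of square holes in $V$. The first such hole
of side $h$ is known to lie at a distance between $\exp(c_1h\log h)$ and
$\exp(c_2h^2\log h)$ from the origin \cite{E}, and closing this gap is still an
open problem \cite[Sect.~1]{S}.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Standard facts}
The convergents of an irrational number satisfy
\begin{equation}\label{cf}
\begin{gathered}
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad q_kr_{k-1}-q_{k-1}r_k=\pm1,\\
\frac1{2q_{k+1}}<|\eta_k|<\frac1{q_{k+1}},
\end{gathered}
\end{equation}
and every fraction with $|\theta-r/q|<1/(2q^2)$ is a convergent
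\cite[Ch.~X]{HW}. By \emph{Dirichlet's theorem} \cite[Ch.~XI]{HW}, for real
$\gamma$ and $T\ge1$ there are integers $u,v$ with
\begin{equation}\label{dirichlet}
1\le v\le T,\qquad|v\gamma-u|\le1/T.
\end{equation}

The estimates we need for primes are
\begin{equation}\label{primefacts}
\sum_{p\le x}1\gg\frac x{\log x},\qquad
\sum_{p\le x}\frac1p=\log\log x+O(1),\qquad\sum_p\frac1{p^2}<0.46.
\end{equation}
The first two are in \cite[Ch.~XXII]{HW}, and the last sum is $0.4522\ldots$.
The number $\omega(m)$ of distinct prime factors of a nonzero integer $m$
satisfies
\begin{equation}\label{omega}
\omega(m)\le\frac{\log|m|}{\log2},\qquad
\omega(m)\le\frac{2\log N}{\log\log N}\quad\text{if $|m|\le N$ and $N$ is large}
\end{equation}
\cite[\S22.10]{HW}.

If $R\subset\R^2$ is convex, with diameter at most $d$, then
\begin{equation}\label{count}
|R\cap(\bs z+m\Z^2)|=\frac{\operatorname{area}(R)}{m^2}+O\Bigl(\frac dm+1\Bigr)
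\end{equation}
for all $\bs z$ and all positive integers $m$. This follows by tiling the plane
with squares of side $m$, of which $O(d/m+1)$ meet the boundary of $R$.

Finally, let $\mathcal K$ be the intersection of a decreasing sequence of finite
unions of disjoint closed intervals. Suppose that each interval at stage $k-1$
contains at least $m_k\ge2$ intervals at stage $k$, separated by gaps of at
least $\delta_k$, where $0<\delta_{k+1}<\delta_k$. Then
\begin{equation}\label{cantor}
\dim\mathcal K\ge\liminf_{k\to\infty}
\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\delta_k)}
\qquad\mbox{\cite[Example~4.6]{F}.}
\end{equation}

\begin{thebibliography}{99}

\bibitem{AB}
S.~D.~Adhikari and R.~Balasubramanian, On a question regarding visibility of
lattice points, \emph{Mathematika} \textbf{43} (1996), 155--158.

\bibitem{CE}
J.~H.~H.~Chalk and P.~Erd\H os, On the distribution of primitive lattice points
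in the plane, \emph{Canad. Math. Bull.} \textbf{2} (1959), 91--96.

\bibitem{E}
P.~Erd\H os, On an elementary problem in number theory,
\emph{Canad. Math. Bull.} \textbf{1} (1958), 5--8.

\bibitem{F}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and
Applications}, 2nd ed., Wiley, Chichester, 2003.

\bibitem{HW}
G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers},
5th ed., Clarendon Press, Oxford, 1979.

\bibitem{H}
A.~Haynes, Inhomogeneous approximation by coprime integers,
\emph{New York J. Math.} \textbf{18} (2012), 249--259.

\bibitem{JL}
S.~Jitomirskaya and W.~Liu, Inhomogeneous Diophantine approximation in the
coprime setting, \emph{Adv. Math.} \textbf{355} (2019); arXiv:1802.04384.

\bibitem{K}
A.~Ya.~Khinchin, \emph{Continued Fractions}, University of Chicago Press,
Chicago, 1964.

\bibitem{LN}
M.~Laurent and A.~Nogueira, Inhomogeneous approximation with coprime integers
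and lattice orbits, \emph{Acta Arith.} \textbf{154} (2012); arXiv:1110.5467.

\bibitem{M1}
N.~G.~Moshchevitin, On the distribution of nonprimitive lattice points in the
plane, \emph{Canad. Math. Bull.}, published online 2021; arXiv:2102.00543.

\bibitem{M2}
N.~G.~Moshchevitin, Einige Bemerkungen \"uber inhomogene diophantische
Approximationen, arXiv:2205.14961.

\bibitem{PH}
P.~A.~B.~Pleasants and C.~Huck, Entropy and diffraction of the $k$-free points
in $n$-dimensional lattices, \emph{Discrete Comput. Geom.} \textbf{50} (2013),
39--68.

\bibitem{S}
H.~Shamir, Density and holes of the visible points in certain cut-and-project
sets, arXiv:2611.08257.

\end{thebibliography}

\end{document}
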